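\documentclass[10pt,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\title{A short proof of the fine unipotent expansion\\ of the Guo-Jacquet trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\newenvironment{paragr}[1][]{\par\medskip\refstepcounter{subsubsection}\noindent\textbf{\thesubsubsection.\ #1}\ }{\par}

\newtheorem{theorem}{Theorem}[subsubsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

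\newcommand{\AAA}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\uc}{\mathcal{U}}
\newcommand{\bc}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\sgo}{\mathfrak{s}}
\newcommand{\dgo}{\mathfrak{d}}
\newcommand{\ugo}{\mathfrak{u}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\back}{\backslash}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\maketitle

\begin{abstract}
Chaudouard has shown that, for very cuspidal test functions, the unipotent part of the Guo-Jacquet trace formula for $(GL_n(D),GL_n(E))$ splits into convergent terms indexed by nilpotent orbits, that each term is a limit of zeta integrals, and that it is homogeneous under dilations. We give a short, self-contained proof, made of one lattice point count and one unfolding. The idea is to weight each nilpotent element by the least normalized height of a subspace of its kernel. This also removes the smallness condition on the dilation parameter.
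\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{The statement}

\begin{paragr}
Throughout, $F$ is a number field with adèle ring $\AAA$, $E$ is a quadratic extension of $F$, and $D$ is a quaternion algebra over $F$, split or not, which contains $E$. We regard $G=GL_n(D)$ and $H=GL_n(E)$ as groups over $F$. Conjugation by a non-zero element of $E$ of trace zero is an involution $\iota$ of $M_n(D)$, whose fixed points form $M_n(E)$. The map $\rho(g)=g\,\iota(g)^{-1}$ identifies $G/H$ with a smooth closed subvariety $S$ of $M_n(D)$, stable under conjugation by $H$. The tangent space of $S$ at $1$ is the $(-1)$-eigenspace $\sgo$ of $\iota$. The exponential maps the nilpotent cone $\nc\subset\sgo$ isomorphically onto the variety $\uc_S$ of unipotent elements of $S$.
\end{paragr}

\begin{paragr}
The Guo-Jacquet trace formula is designed to study the periods over $H$ of automorphic forms on $G$ (see \cite{Guo}). A function $\Phi\in\Cc(G(\AAA))$ defines $\Phi_S\in\Cc(S(\AAA))$ by
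$$\Phi_S(\rho(x))=\int_{H(\AAA)}\Phi(xh)\,dh.$$
Formally, the geometric side is the integral of $\sum_{\gamma\in S(F)}\Phi_S(h^{-1}\gamma h)$ over $[H]^1=H(F)\back H(\AAA)^1$, where $H(\AAA)^1$ is the kernel of $|\det|$. We are concerned with the terms $\gamma\in\uc_S(F)$.

Following \cite{Ch20}, we call $\Phi$ \emph{very cuspidal} if $\Phi=\Phi_{v_0}\otimes\Phi^{v_0}$ for some place $v_0$, with
$$\int_{N(F_{v_0})}\Phi_{v_0}(xuy)\,du=0$$
for all $x,y\in G(F_{v_0})$ and the unipotent radical $N$ of every proper parabolic subgroup of $G$.
\end{paragr}

\begin{paragr}
Here is the result. Dimensions of orbits are taken over $F$, and an integral of a sum is called absolutely convergent when the modulus of the sum is integrable.

\begin{theorem}\label{thm:main}
Suppose that $\Phi\in\Cc(G(\AAA))$ is very cuspidal. Fix $f\in\Cc(\sgo(\AAA))$ equal to $\Phi_S\circ\exp$ on $\nc(\AAA)$ (such functions exist), and put $f_t(Y)=f(t^{-1}Y)$ for $t\in\AAA^\times$. Let $\oc$ be one of the finitely many $H(F)$-orbits in $\nc(F)$.
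\begin{enumerate}
\item For every $t\in\AAA^\times$, we have an absolutely convergent integral
$$J_\oc^t(\Phi)=\int_{[H]^1}\sum_{Y\in\oc}\Phi_S(h^{-1}\exp(t^{-1}Y)h)\,dh.$$
\item The unipotent contribution converges absolutely, and
$$\int_{[H]^1}\sum_{\gamma\in\uc_S(F)}\Phi_S(h^{-1}\gamma h)\,dh=\sum_{\oc\in\nc(F)/H(F)}J_\oc^1(\Phi).$$
\item Let $X\in\oc$, $\theta_X(s)$ and the zeta integral $Z_X(f_t,s)$ be as in §§\ref{S:flag} and \ref{S:zeta}. Both functions are holomorphic for $\Re(s)>0$, and $\theta_X$ is independent of $\Phi$. For every $t\in\AAA^\times$,
$$J_\oc^t(\Phi)=\lim_{s\to0,\ \Re(s)>0}s\,\theta_X(s)\,Z_X(f_t,s).$$
\item For all $t,t_0\in\AAA^\times$, we have $J_\oc^{tt_0}(\Phi)=|t|^{\dim(\oc)/2}J_\oc^{t_0}(\Phi)$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains the main theorem of Chaudouard \cite[§§1.1 and 3.2]{Ch20}. There $t$ and $t_0$ lie in a single $F_v^\times$. Assertion 3 is proved for $|t|_v<\eta$, and assertion 4 for $|t_0|_v<\eta$ and $|t|_v\leq1$, where $\eta$ depends on $\Phi$.
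\end{remark}

\begin{corollary}\label{cor:main}
For very cuspidal $\Phi$ and every $t\in\AAA^\times$,
$$\int_{[H]^1}\sum_{Y\in\nc(F)}\Phi_S(h^{-1}\exp(t^{-1}Y)h)\,dh=\sum_{\oc\in\nc(F)/H(F)}|t|^{\dim(\oc)/2}J_\oc^1(\Phi).$$
This tends to $\vol([H]^1)\,\Phi_S(1)$ as $|t|\to0$.
\end{corollary}
\end{paragr}

\subsection{The methods}

\begin{paragr}
The only earlier proof we know of is that of \cite{Ch20}. (The formulas for general test functions in \cite{Li} and \cite{CL} group terms by the categorical quotient, so they do not separate nilpotent orbits.) That proof has three stages.
\begin{itemize}
\item Lusztig-Spaltenstein induction is set up for $\sgo$, and convergence is deduced by the method of \cite{Ch18a}.
\item The integral is cut off by the function $E^H$ of \cite{Ch18b}, and a limit formula is proved on each Harder-Narasimhan stratum.
\item For test functions of small support, $E^H$ is shown to depend only on the kernel of the nilpotent element, which allows the integral to be computed.
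\end{itemize}
At each stage, part of the argument is referred to \cite{Ch17}, \cite{Ch18a} or \cite{Ch18b}.
\end{paragr}

\begin{paragr}
We attach the weight to the kernel from the start. Let $\mu_h(W)$ be the infimum of the normalized heights, relative to $h$, of the non-zero subspaces of $W\subset E^n$. We study
$$\sum_{Y\in\oc}f(h^{-1}Yh)\,\mu_h(\ker Y)^{ns}.$$
For $\Re(s)>0$, its integral unfolds to $s\,\theta_X(s)Z_X(f,s)$, whatever the support of $f$.

A weight that depends on $Y$ might be expected to destroy the cancellation coming from cuspidality. It does not, for the following reason. High in a Siegel set, the elements $Y$ that contribute are block triangular, and \emph{the weight does not depend on their off-diagonal block}. Membership in $\oc$ does not depend on that block either, outside a hypersurface, since it is decided by the vanishing of some minors. The sum over that block is therefore essentially a Riemann sum for an integral which vanishes. The resulting bound is uniform in $s$, so it gives both the convergence and the limit formula.

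Induced orbits, Harder-Narasimhan strata and the comparison of two truncations thus disappear. Besides standard facts on adelic measures, we quote only the existence of Siegel sets, the Schwartz-Zippel lemma and the convergence of the Godement-Jacquet integral. We treat only compactly supported functions, which is all the theorem requires.
\end{paragr}

\begin{paragr}
Several ingredients are borrowed. Truncation by slopes comes from Schiffmann \cite{Sch} and was carried over to number fields in \cite{Ch18b}. The zeta integral, the parabolic subgroup used to unfold, and the passage from $S$ to $\sgo$ are those of \cite{Ch20}, which builds on \cite{Ch17} and \cite{Ch18b}; we give direct proofs of all that we need about them. The device of discarding the lattice points on a hypersurface appears in \cite{Ch18a}; see also \cite{FL} for class-by-class convergence in Arthur's trace formula.
\end{paragr}

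\section{Infinitesimal situation}

\subsection{Notations}

\begin{paragr}
Let $\sigma$ be the non-trivial automorphism of $E/F$. Let $V=E^n$, with canonical basis $e_1,\dots,e_n$, and let $E^p\subset V$ be the span of $e_1,\dots,e_p$. In this section $\sgo$ is the $F$-space of $\sigma$-linear endomorphisms $x\mapsto Y\sigma(x)$ of $V$, where $Y\in M_n(E)$; it is identified with the space of the introduction in §\ref{S:ident}. We denote such a map and its matrix by the same letter. Products are compositions of maps, so $h^{-1}Yh$ has matrix $h^{-1}Y\sigma(h)$.

For $g\in GL_d(\AAA_E)$, we write $|\det g|$ for the module of $\det g$ in $\AAA_E$. For an $F$-group $R$, we put $[R]=R(F)\back R(\AAA)$.
\end{paragr}

\begin{paragr}[Measures.]
We use the normalizations of \cite{Ch20}. If $R$ is a vector group or a unipotent group, then $\vol([R])=1$. The standard maximal compact subgroup $K$ of $H(\AAA)$ has volume $1$. A Haar measure on $\AAA_E^\times$ is fixed, and the Iwasawa decomposition gives one on each $GL_d(\AAA_E)$. Thus, for a standard parabolic subgroup $P=MN$ with modulus $\delta_P$, we have $dh=\delta_P(m)^{-1}du\,dm\,dk$ for $h=umk$.

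Let $Z^+$ be the group of positive real scalars, embedded diagonally at the archimedean places. It acts trivially on $\sgo(\AAA)$. We have $H(\AAA)=H(\AAA)^1\times Z^+$, and the measure on the second factor is $dy/y$, where $y=|\det z|$.
\end{paragr}

\begin{paragr}[Jordan bases.]\label{S:jordan}
Let $X\in\nc(F)$. The kernels and images of its powers are $E$-subspaces, and $X$ induces $\sigma$-linear injections $\ker X^{i+1}/\ker X^i\to\ker X^i/\ker X^{i-1}$. So the usual construction of a Jordan basis applies. It gives an $E$-basis $(e^i_{j,l})$ of $V$, indexed by $1\leq i\leq j\leq r$ and $1\leq l\leq d_j$, with $d_r\neq0$ and
$$Xe^i_{j,l}=e^{i-1}_{j,l}\quad(i>1),\qquad Xe^1_{j,l}=0.$$
Hence the $H(F)$-orbit of $X$ is determined by the ranks of $X,X^2,\dots,X^n$, and there are finitely many orbits. From now on we fix one of them, $\oc$.
\end{paragr}

\begin{paragr}[Heights.]
For $x=(x_i)\in\AAA_E^d$, put $\|x\|=\prod_w\|x\|_w$, the product being over the places of $E$. Here $\|x\|_w=\max_i|x_i|_w$ if $w$ is finite, and $\|x\|_w$ is the Euclidean norm raised to the power $[E_w:\RR]$ otherwise. When $g$ ranges over a compact set of linear or $\sigma$-linear endomorphisms of $\AAA_E^d$, we have
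\begin{equation}\label{eq:distort}
\|gx\|\ll\|x\|.
\end{equation}
Indeed $\|\sigma(x)\|=\|x\|$, and for linear $g$ such a bound holds at each place, with constant $1$ almost everywhere.

Let $h\in H(\AAA)$, and let $W\subset V$ be a non-zero subspace with basis $x_1,\dots,x_l$. Using the canonical basis of $\bigwedge^lV$, put
$$\hgt_h(W)=\|h^{-1}x_1\wedge\dots\wedge h^{-1}x_l\|,\qquad\mu_h(W)=\inf_{0\neq W'\subset W}\hgt_h(W')^{1/\dim W'}.$$
By the product formula, $\hgt_h(W)$ does not depend on the basis, and $\hgt_1(W)\geq1$. So $\mu_h(W)>0$ by \eqref{eq:distort}. As a countable infimum of continuous functions of $h$, it is measurable. The definition gives
\begin{equation}\label{eq:equiv}
\mu_{\gamma zhk}(\gamma W)=|\det z|^{-1/n}\mu_h(W)\qquad(\gamma\in H(F),\ z\in Z^+,\ k\in K).
\end{equation}
\end{paragr}

\subsection{Nilpotent integrals and their homogeneity}

\begin{paragr}
For $1\leq p<n$, cut matrices into blocks according to the partition $(p,n-p)$. Let $\dgo_p\subset\sgo$ be the subspace of block diagonal matrices, and $\sgo_p\subset\sgo$ that of matrices supported in the upper right block. We call $f\in\Cc(\sgo(\AAA))$ \emph{weakly cuspidal} if
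\begin{equation}\label{eq:cusp}
\int_{\sgo_p(\AAA)}f(h^{-1}(Y_0+U)h)\,dU=0
\end{equation}
for all $p$, all $h\in H(\AAA)$ and all nilpotent $Y_0\in\dgo_p(\AAA)$. This is the condition of \cite{Ch20}, imposed only for maximal parabolic subgroups. If it holds for $f$, it holds for $f_t=f(t^{-1}\,\cdot)$ for every $t\in\AAA^\times$.
\end{paragr}

\begin{paragr}
The aim of this section is the following statement.

\begin{theorem}\label{thm:inf}
For weakly cuspidal $f$, the integral
$$J_\oc(f)=\int_{[H]^1}\sum_{Y\in\oc}f(h^{-1}Yh)\,dh$$
converges absolutely, and
$$J_\oc(f)=\lim_{s\to0,\ \Re(s)>0}s\,\theta_X(s)Z_X(f,s),\qquad J_\oc(f_t)=|t|^{\dim(\oc)/2}J_\oc(f)\quad(t\in\AAA^\times).$$
\end{theorem}

It is proved in §\ref{ssec:proof}, by means of the weighted sum
$$k_\oc(f,h,s)=\sum_{Y\in\oc}f(h^{-1}Yh)\,\mu_h(\ker Y)^{ns}.$$
This sum has finitely many non-zero terms for each $h$, and it is left $H(F)$-invariant by \eqref{eq:equiv}.
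\end{paragr}

\subsection{A uniform convergence result}

\begin{paragr}
Cuspidality is used only in the next proposition.

\begin{proposition}\label{prop:dom}
If $f$ is weakly cuspidal, then $h\mapsto\sup_{0\leq\Re(s)\leq1}|k_\oc(f,h,s)|$ is integrable on $[H]^1$.
\end{proposition}

Let $q=[E:\QQ]$. Let $T^+$ be the set of real matrices $a=\diag(a_1,\dots,a_n)$ with $a_1\geq\dots\geq a_n>0$ and $\prod a_i=1$, embedded diagonally at the archimedean places. Put
$$\delta(a)=\prod_{i<j}(a_i/a_j)^q,\qquad\al(a)=\max_{1\leq p<n}a_p/a_{p+1},$$
with $\al(a)=1$ if $n=1$. We use the existence of Siegel sets (see \cite[§8]{Ar}) in the following usual form. There is a compact set $\Omega\subset H(\AAA)^1$ such that, if a measurable function $\varphi\geq0$ on $[H]^1$ satisfies $\varphi(a\om)\leq\xi(a)$ for all $a\in T^+$ and $\om\in\Omega$, then
$$\int_{[H]^1}\varphi(h)\,dh\ll\int_{T^+}\xi(a)\,\delta(a)^{-1}\,da.$$
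The function $\al^{-1}$ is integrable on $T^+$, because $\al(a)\geq\prod_p(a_p/a_{p+1})^{1/(n-1)}$ for $n>1$. So the proposition follows from the next lemma.

\begin{lemma}\label{lem:count}
For weakly cuspidal $f$, we have $|k_\oc(f,a\om,s)|\ll\delta(a)/\al(a)$, uniformly for $a\in T^+$, $\om\in\Omega$ and $0\leq\Re(s)\leq1$.
\end{lemma}
\end{paragr}

\begin{paragr}[Proof of lemma \ref{lem:count}.]
Write $h=a\om$ and $\al=\al(a)$. All constants depend only on $f$, $\Omega$, $E$ and $n$. We say that $Y\in\sgo(F)$ \emph{contributes} if $f(h^{-1}Yh)\neq0$.

\smallskip
\emph{Step 1: a box.} If $Y$ contributes, then $a^{-1}Ya$ lies in the compact set $\cc=\bigcup_{\om\in\Omega}\om\supp(f)\,\om^{-1}$. The entries of $a^{-1}Ya$ are $Y_{ij}\,a_j/a_i$, and $a$ is trivial at the finite places. So there are a $\QQ$-basis of $E$ and a constant $C\geq1$ such that every contributing $Y$ lies in the box
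$$\bc=\{Y:\text{the $q$ coordinates of each }Y_{ij}\text{ are integers of absolute value}\leq Ca_i/a_j\}.$$
We have $|\bc|\ll\delta(a)$.

\smallskip
\emph{Step 2: the weight.} Let $Y$ be nilpotent and contribute. Since $h^{-1}Yh\in\supp(f)$, the bound \eqref{eq:distort} gives $\|h^{-1}Yx\|\ll\|h^{-1}x\|$ for $x\in V$. Let $x_0$ be the last non-zero vector in the sequence $e_1,Ye_1,Y^2e_1,\dots$. Then $x_0\in\ker Y$, and
\begin{equation}\label{eq:upper}
\mu_h(\ker Y)\leq\hgt_h(Ex_0)\ll\|h^{-1}e_1\|\ll a_1^{-q}\leq1.
\end{equation}
The weights are thus bounded, and $|k_\oc(f,h,s)|\ll|\bc|\ll\delta(a)$. We may therefore assume that $\al$ exceeds any given constant. Choose $p$ with $\al=a_p/a_{p+1}$.

Let $W\subset V$ be a subspace of dimension $l$ which is not contained in $E^p$. It has a non-zero Plücker coordinate whose index set $I$ contains an integer greater than $p$. By \eqref{eq:distort} and the product formula applied to this coordinate,
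$$\hgt_h(W)\gg\hgt_a(W)\geq\prod_{i\in I}a_i^{-q}\geq a_1^{-ql}\al^q,\qquad\text{so}\qquad\hgt_h(W)^{1/l}\gg a_1^{-q}\al^{1/n}.$$
Compare this with \eqref{eq:upper}. For large $\al$, such subspaces play no part in the infimum that defines $\mu_h(\ker Y)$, and so
\begin{equation}\label{eq:local}
\mu_h(\ker Y)=\mu_h(E^p\cap\ker Y).
\end{equation}

\smallskip
\emph{Step 3: separating the blocks.} As $\al>C$, the lower left block of every element of $\bc$ vanishes. Hence $\bc=\bc_0\times\bc_1$, with $\bc_0\subset\dgo_p(F)$ and $\bc_1\subset\sgo_p(F)$. Write $Y=Y_0+U$ accordingly. Then $Y$ is nilpotent if and only if $Y_0$ is, and $Y$ and $Y_0$ agree on $E^p$. By \eqref{eq:local},
$$k_\oc(f,h,s)=\sum_{Y_0\in\bc_0\cap\nc(F)}\mu_h(E^p\cap\ker Y_0)^{ns}\sum_{U\in\bc_1}\mathbf 1_\oc(Y_0+U)\,\varphi(U),$$
where $\varphi(U)=f(h^{-1}(Y_0+U)h)$. By \eqref{eq:upper}, the weight is bounded whenever the inner sum is non-zero. Since $|\bc_0|\,|\bc_1|\ll\delta(a)$, it remains to show that the inner sum is $O(|\bc_1|/\al)$ for each $Y_0$.

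\smallskip
\emph{Step 4: removing the orbit condition.} View $(Y_0+U)^i$, for $1\leq i\leq n$, as a $\QQ$-linear endomorphism of $V$. Its minors are polynomials in the coordinates of $U$, and their number and degrees are bounded in terms of $n$ and $q$. Let $Q$ be the product of all those minors that are not the zero polynomial. Where $Q(U)\neq0$, the ranks of the powers of $Y_0+U$ are constant. By §\ref{S:jordan}, $\mathbf 1_\oc(Y_0+U)$ takes a constant value $\epsilon\in\{0,1\}$ there.

The Schwartz-Zippel lemma \cite{Sz} says that a non-zero polynomial of degree $d$ vanishes on a proportion at most $d/\min_i|S_i|$ of a finite product set $\prod_iS_i$. Every side of $\bc_1$ contains at least $\al$ integers, so $Q$ has $O(|\bc_1|/\al)$ zeros in $\bc_1$. As $\varphi$ is bounded and vanishes at the rational points outside $\bc_1$, the inner sum equals
$$\epsilon\sum_{U\in\sgo_p(F)}\varphi(U)+O(|\bc_1|/\al).$$

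\smallskip
\emph{Step 5: a Riemann sum.} The functions $Y\mapsto f(\om^{-1}Y\om)$, for $\om\in\Omega$, are uniformly Lipschitz in the archimedean variable. They are also invariant under translation by a common compact open subgroup of $\sgo(\AAA_{\rm fin})$. By strong approximation, $\sgo_p(F)$ has a relatively compact fundamental domain $\fc$ in $\sgo_p(\AAA)$, independent of $h$, whose finite component lies in that subgroup. Conjugation by $a^{-1}$ divides each archimedean coordinate of $\sgo_p$ by at least $\al$. Hence
$$|\varphi(U)-\varphi(U+U')|\ll1/\al\qquad(U\in\sgo_p(F),\ U'\in\fc).$$
The left side vanishes unless $a^{-1}Ua$ lies in a fixed compact set. As in step 1, this leaves $O\big(\prod_{i\leq p<j}(a_i/a_j)^q\big)=O(|\bc_1|)$ values of $U$. We integrate over $\fc$, which has volume $1$, and sum over $U$:
$$\sum_{U\in\sgo_p(F)}\varphi(U)=\int_{\sgo_p(\AAA)}\varphi(U)\,dU+O(|\bc_1|/\al).$$
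The integral is zero by \eqref{eq:cusp}, and the lemma is proved.\hfill$\square$
\end{paragr}

\subsection{Computation of the weighted integral}

\begin{paragr}[The flag.]\label{S:flag}
We use the notation of §\ref{S:jordan}. For $b=(i,j)$, let $V_b=V^i_j$ be the span of the vectors $e^i_{j,l}$; it has dimension $d_j$. Order the pairs by declaring $(i,j)<(i',j')$ if $i<i'$, or if $i=i'$ and $j>j'$. We choose $X\in\oc$ whose Jordan basis, listed block by block in this order, is the canonical basis.

Put $V_{<b}=\bigoplus_{b'<b}V_{b'}$. Let $P=MN$ be the standard parabolic subgroup that stabilizes these subspaces, and write $m=(m^i_j)$ for an element of $M=\prod GL(V^i_j)$. For $b=(i,j)$, put $b^-=(i-1,j)$, with the convention $V_{<b^-}=0$ if $i=1$. The space
$$\ugo=\{U\in\sgo:\ UV_b\subset V_{<b^-}\text{ for all }b\}$$
is stable under $M$.

Let $L=\prod_{1\leq i<j\leq r}GL_{d_j}(E)$. For $A=(A_{i,j})\in L$, let $\Delta_A\in\sgo$ be the element that kills every $V^1_j$ and sends $V^{i+1}_j$ to $V^i_j$ with matrix $A_{i,j}$. Then $X=\Delta_1$, and
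\begin{equation}\label{eq:Am}
m^{-1}Xm=\Delta_{A(m)},\qquad A(m)_{i,j}=(m^i_j)^{-1}\sigma(m^{i+1}_j).
\end{equation}

Finally let $W=\ker X=V^1_r\oplus\dots\oplus V^1_1$. Restriction to $W$, denoted by $g\mapsto g_W$, maps $P$ onto a standard parabolic subgroup $P_W=M_WN_W$ of $GL(W)$. We define heights for $GL(W)$ as we did for $H$. Then $\mu_g(W)=\mu_{g_W}(W)$ for $g\in P(\AAA)$. Let $\chi$ be the characteristic function of the set of adelic $g\in GL(W)$ such that $\mu_g(W)\geq1$.
\end{paragr}

\begin{paragr}[The two factors.]\label{S:zeta}
Put $c_{i,j}=d_i+\dots+d_j$ for $1\leq i<j\leq r$. For $f$ continuous with compact support on $\sgo(\AAA)$, define
\begin{align*}
f_X^K(A)&=\int_K\int_{\ugo(\AAA)}f(k^{-1}(\Delta_A+U)k)\,dU\,dk,\\
Z_X(f,s)&=\int_{L(\AAA)}f_X^K(A)\prod_{i<j}|\det A_{i,j}|^{c_{i,j}+(j-i)s}\,dA,\\
\theta_X(s)&=\int_{[M_W]}\int_{[N_W]}\chi(um)\prod_{j=1}^r|\det m^1_j|^{js}\,du\,dm.
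\end{align*}

\begin{lemma}\label{lem:cv}
The integrals $Z_X(f,s)$ and $\theta_X(s)$ converge absolutely and are holomorphic for $\Re(s)>0$.
\end{lemma}

\begin{proof}
It is enough to prove absolute convergence for real $s>0$, since on a vertical strip each integrand is dominated by the sum of its moduli on the two edges.

The function $f^K_X$ is bounded, and it vanishes unless $(A_{i,j})$ lies in a compact subset of $\prod M_{d_j}(\AAA_E)$. For $\phi\in\Cc(M_d(\AAA_E))$, the Godement-Jacquet integral $\int_{GL_d(\AAA_E)}\phi(g)|\det g|^z\,dg$ converges absolutely when $z>d$ (see \cite{GJ}). This settles $Z_X$, because $c_{i,j}+(j-i)s>d_j$.

For $\theta_X$, put $y_j=\prod_{j'\geq j}|\det m^1_{j'}|$, so that $\prod_j|\det m^1_j|^j=\prod_jy_j$. The subspace $V^1_r\oplus\dots\oplus V^1_j$ has height $y_j^{-1}$ relative to $um$. So $\chi(um)\neq0$ forces $y_j\leq1$ for all $j$. The $y_j$ with $d_j\neq0$ are coordinates on $[M_W]$ modulo the part where all the $|\det m^1_j|$ equal $1$, and that part has finite volume. Hence $\theta_X(s)$ is bounded by a constant times a power of $\int_0^1y^s\,dy/y$.
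\end{proof}

\begin{lemma}\label{lem:homog}
There is an integer $\kappa'$ such that $Z_X(f_t,s)=|t|^{\dim(\oc)/2+\kappa's}Z_X(f,s)$ for all $t\in\AAA^\times$.
\end{lemma}

\begin{proof}
Substituting $(tA,tU)$ for $(A,U)$ produces the factor $|t|^{\kappa+\kappa's}$, where
$$\kappa=\dim_F\ugo+2\sum_{i<j}d_jc_{i,j},\qquad\kappa'=2\sum_{i<j}(j-i)d_j.$$
The space of all $Y\in\sgo$ that map $\ker X^{i+1}$ into $\ker X^i$ for every $i\geq0$ is the direct sum of $\ugo$ and of the spaces of $\sigma$-linear maps $V^{i+1}_j\to V^i_i\oplus\dots\oplus V^i_j$, for $i<j$. So it has dimension $\kappa$. With $n_i=\dim(\ker X^i/\ker X^{i-1})=d_i+\dots+d_r$, this gives
$$\kappa=2\sum_{i<i'}n_in_{i'}=n^2-\sum_in_i^2.$$
An $E$-linear map that commutes with $X$ is determined by its restrictions $V^j_j\to\ker X^j$, and these are arbitrary. The centralizer of $X$ therefore has dimension $2\sum_jd_j(n_1+\dots+n_j)=2\sum_in_i^2$ over $F$. Hence $\dim(\oc)=2n^2-2\sum_in_i^2=2\kappa$.
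\end{proof}
\end{paragr}

\begin{paragr}[The centralizer.]
Let $H_X$, $M_X$ and $N_X$ be the centralizers of $X$ in $H$, $M$ and $N$.

\begin{lemma}\label{lem:cent}
\begin{enumerate}
\item We have $H_X(F)=N_X(F)M_X(F)$.
\item There is a morphism $U\mapsto\nu_U$ from $\ugo$ to $N$ with $\nu_UX\nu_U^{-1}=X+U$. The map $(u,U)\mapsto u\nu_U^{-1}$ is a measure preserving bijection from $N_X(\AAA)\times\ugo(\AAA)$ onto $N(\AAA)$.
\item Restriction to $W$ maps $N_X(\AAA)$ onto $N_W(\AAA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $b\mapsto b^-$ preserves the order, every element of $X+\ugo$ maps $V_{<b}$ into $V_{<b^-}$. For $u\in N$ and $x\in V_b$, we have $ux\in x+V_{<b}$, and therefore $u^{-1}Xux\in Xx+V_{<b^-}$. That is,
\begin{equation}\label{eq:Nu}
u^{-1}Xu\in X+\ugo\qquad(u\in N).
\end{equation}

1. For $b=(i,j)$, we have $V_{<b}\oplus V_b=\ker X^{i-1}+(\ker X^i\cap\im X^{j-i})$. So $H_X(F)\subset P(F)$. If $um\in H_X(F)$, then $X\in\Delta_{A(m)}+\ugo$ by \eqref{eq:Am} and \eqref{eq:Nu}. Comparing blocks gives $A(m)=1$. So $m$ commutes with $X$, and then so does $u$.

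2. Define an $E$-linear map by $\nu_Ue^i_{j,l}=(X+U)^{j-i}e^j_{j,l}$. By descending induction on $i$, this vector lies in $e^i_{j,l}+V_{<(i,j)}$, so $\nu_U\in N$. The $\sigma$-linear maps $(X+U)\nu_U$ and $\nu_UX$ agree on the basis; for $i=1$ this is because $X+U$ kills $W$. Hence $\nu_UX\nu_U^{-1}=X+U$.

By \eqref{eq:Nu}, the morphism $(u,U)\mapsto u\nu_U^{-1}$ has the inverse $u'\mapsto(u'\nu_U,U)$, where $U=u'^{-1}Xu'-X$. Now $N-1$ and $N_X-1$ are vector spaces over $F$, and the Haar measures on $N(\AAA)$ and $N_X(\AAA)$ are their additive measures. An $F$-isomorphism of affine spaces has a constant Jacobian in $F^\times$. By the product formula, it preserves adelic measures.

3. Let $u\in N_W(\AAA)$ have blocks $u_{j',j}:V^1_j\to V^1_{j'}$, for $j'\geq j$. The map with blocks $\sigma^{i-1}(u_{j',j}):V^i_j\to V^i_{j'}$, for $i\leq j\leq j'$, belongs to $N_X(\AAA)$ and restricts to $u$.
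\end{proof}

\begin{lemma}\label{lem:jac}
Let $m\in M(\AAA)$ and $A=A(m)$, and let $\delta_\ugo(m)$ be the modulus of $U\mapsto mUm^{-1}$ on $\ugo(\AAA)$. Then
$$\frac{\delta_\ugo(m)}{\delta_P(m)}=\prod_{i<j}|\det A_{i,j}|^{c_{i,j}},\qquad|\det m|=\prod_j|\det m^1_j|^j\prod_{i<j}|\det A_{i,j}|^{j-i}.$$
\end{lemma}

\begin{proof}
We have $|\det A_{i,j}|=|\det m^{i+1}_j|/|\det m^i_j|$, which gives the second formula.

For the first, put $c_{0,j}=c_{j,j}=0$. On the maps $V_b\to V_{b'}$, whether linear or $\sigma$-linear, $m$ has modulus $|\det m_{b'}|^{\dim V_b}|\det m_b|^{-\dim V_{b'}}$. So only the blocks that occur in the Lie algebra $\ngo$ of $N$ but not in $\ugo$ contribute to the quotient. Fix $b=(i,j)$.
\begin{itemize}
\item Those with source $V_b$ have as targets the $V^i_{j'}$ with $j'>j$ and, if $i>1$, the $V^{i-1}_{j'}$ with $i-1\leq j'\leq j$. The total dimension is $c_{i-1,j}+\sum_{j'>j}d_{j'}$.
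\item Those with target $V_b$ have as sources the $V^i_{j'}$ with $i\leq j'<j$ and the $V^{i+1}_{j'}$ with $j'\geq\max(j,i+1)$. The total dimension is $c_{i,j}+\sum_{j'>j}d_{j'}$.
\end{itemize}
Thus $|\det m^i_j|$ has exponent $c_{i-1,j}-c_{i,j}$ on the left side, and it has the same exponent on the right side.
\end{proof}
\end{paragr}

\begin{paragr}[Unfolding.]
The next identity needs neither cuspidality nor a bound on the support.

\begin{proposition}\label{prop:unfold}
For $f\in\Cc(\sgo(\AAA))$ and $\Re(s)>0$,
$$\int_{[H]^1}k_\oc(f,h,s)\,dh=s\,\theta_X(s)\,Z_X(f,s).$$
\end{proposition}

\begin{proof}
We first perform the computation with $|f|$ and $\Re(s)$ in place of $f$ and $s$. The result is finite by lemma \ref{lem:cv}, and this justifies every step in general.

Let $w(h)$ be $1$ if $\mu_h(W)\geq1$, and $0$ otherwise. For $h\in H(\AAA)^1$, \eqref{eq:equiv} gives
$$\int_{Z^+}w(zh)|\det z|^s\,dz=\int_0^{\mu_h(W)^n}y^s\,\frac{dy}y=\frac{\mu_h(W)^{ns}}s.$$
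Unfolding the sum over $\oc\simeq H_X(F)\back H(F)$, we find that the left side of the proposition is $sI$, where
\begin{equation}\label{eq:I}
I=\int_{H_X(F)\back H(\AAA)}f(h^{-1}Xh)\,w(h)\,|\det h|^s\,dh.
\end{equation}

By the Iwasawa decomposition and lemma \ref{lem:cent}, we may write $h=u\nu_U^{-1}mk$, with
$$u\in[N_X],\qquad U\in\ugo(\AAA),\qquad m\in M_X(F)\back M(\AAA),\qquad k\in K,$$
and with measure $\delta_P(m)^{-1}du\,dU\,dm\,dk$. In these coordinates,
$$h^{-1}Xh=k^{-1}(\Delta_{A(m)}+m^{-1}Um)k,\qquad w(h)=\chi\big(u_W(\nu_U^{-1})_W\,m_W\big).$$
By assertion 3 of lemma \ref{lem:cent}, restriction to $W$ carries the invariant probability measure of $[N_X]$ to that of $[N_W]$. So the integral of $w(h)$ over $u$ is $\int_{[N_W]}\chi(u\,m_W)\,du$, whatever $U$ may be. Integrating next over $U$ and $k$, we get
$$I=\int_{M_X(F)\back M(\AAA)}f^K_X(A(m))\,\frac{\delta_\ugo(m)}{\delta_P(m)}\,|\det m|^s\int_{[N_W]}\chi(u\,m_W)\,du\,dm.$$
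By \eqref{eq:Am}, the map $m\mapsto(m_W,A(m))$ is a measure preserving bijection from $M(\AAA)$ onto $M_W(\AAA)\times L(\AAA)$. It turns left translation by $M_X(F)$ into left translation by $M_W(F)$ on the first factor. Lemma \ref{lem:jac} now gives $I=\theta_X(s)Z_X(f,s)$.
\end{proof}

\begin{remark}
This remark only matches our notation with that of \cite{Ch20}, and it is not used in any proof. The integral $Z_X$ has the same definition in both papers. The function $\chi$ is the truncation function of \cite{Ch18b} for $GL(W)$, by corollaire 3.5.1 of that paper. When $f$ has small support, $w$ agrees with $E^H$ wherever the integrand of \eqref{eq:I} is non-zero, and \cite[§2.6]{Ch20} factors that integral as $\theta_X(s)Z_X(f,s)$. Taking $f\geq0$ with $f(0)>0$ shows that the two functions called $\theta_X$ coincide.
\end{remark}
\end{paragr}

\subsection{Proof of theorem \ref{thm:inf}}\label{ssec:proof}

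Proposition \ref{prop:dom} at $s=0$ gives the convergence of $J_\oc(f)$. For fixed $h$, the finite sum $k_\oc(f,h,s)$ tends to $k_\oc(f,h,0)$ as $s\to0$. By dominated convergence and proposition \ref{prop:unfold},
$$J_\oc(f)=\lim_{s\to0,\ \Re(s)>0}\int_{[H]^1}k_\oc(f,h,s)\,dh=\lim_{s\to0,\ \Re(s)>0}s\,\theta_X(s)Z_X(f,s).$$
The same formula holds for $f_t$, which is weakly cuspidal too. Lemma \ref{lem:homog} then gives $J_\oc(f_t)=|t|^{\dim(\oc)/2}J_\oc(f)$.\hfill$\square$

\section{The unipotent contribution}

\subsection{Descent to the tangent space}

\begin{paragr}\label{S:ident}
Write $D=E\oplus E\jmath$, with $\jmath x=\sigma(x)\jmath$ for $x\in E$ and $\jmath^2\in F^\times$. The $(-1)$-eigenspace of $\iota$ is $M_n(E)\jmath$. We identify $Y\jmath$ with the $\sigma$-linear map of matrix $Y$. This is $F$-linear and $H$-equivariant. It preserves nilpotence, because $(Y\jmath)^2=\jmath^2\,Y\sigma(Y)$. From now on, products are taken in $M_n(D)$.
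\end{paragr}

\begin{paragr}
The test function is transferred as follows.

\begin{lemma}\label{lem:descent}
For $\Phi\in\Cc(G(\AAA))$, there exists $f\in\Cc(\sgo(\AAA))$ equal to $\Phi_S\circ\exp$ on $\nc(\AAA)$. If $\Phi$ is very cuspidal, every such $f$ is weakly cuspidal.
\end{lemma}

\begin{proof}
Since $S$ is smooth and closed in $M_n(D)$, the function $\Phi_S$ extends to a smooth compactly supported function $\Psi$ on $M_n(D\otimes_F\AAA)$. The function $Y\mapsto\Psi(\sum_{i<2n}Y^i/i!)$ is smooth on $\sgo(\AAA)$. Its restriction to $\nc(\AAA)$ is $\Phi_S\circ\exp$, which has compact support because the logarithm is polynomial on $\uc_S$. Multiplying by a cut-off function equal to $1$ on that support gives $f$.

Now let $\Phi$ be very cuspidal. Let $N'\subset G$ be the unipotent radical of the standard parabolic subgroup of type $(p,n-p)$. It is abelian, and it is the direct product of $1+\sgo_p$ and $N'_H=N'\cap H$. For $U\in\sgo_p$, we have $\rho(1+U/2)=1+U$. So for $x\in G(\AAA)$, with suitable measures,
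\begin{equation}\label{eq:vanish}
\int_{\sgo_p(\AAA)}\Phi_S\big(x(1+U)\iota(x)^{-1}\big)\,dU=\int_{N'_H(\AAA)\back H(\AAA)}\int_{N'(\AAA)}\Phi(xuh)\,du\,dh=0.
\end{equation}
The integrals converge absolutely, because the map $(U,h)\mapsto(1+U/2)h$ is proper. The inner integral vanishes because its factor at $v_0$ does.

Let $Y_0\in\dgo_p(\AAA)$ be nilpotent and let $U\in\sgo_p(\AAA)$. Any product of copies of $Y_0$ and $U$ in which $U$ occurs twice is zero. So $\exp(Y_0+U)$ equals its first order expansion in $U$:
$$\exp(Y_0+U)=e^{Y_0/2}\big(1+T(U)\big)e^{Y_0/2},\qquad T=\int_{-1/2}^{1/2}e^{\tau\ad Y_0}\,d\tau=\sum_{i\geq0}\frac{(\ad Y_0)^{2i}}{4^i(2i+1)!}.$$
The operator $(\ad Y_0)^2$ is nilpotent and preserves $\sgo_p(\AAA)$. Hence $T$ is a unipotent automorphism of $\sgo_p(\AAA)$, and it preserves the measure. For $h\in H(\AAA)$ and $x=h^{-1}e^{Y_0/2}$, we have $\iota(x)^{-1}=e^{Y_0/2}h$, so that
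$$f(h^{-1}(Y_0+U)h)=\Phi_S\big(x(1+T(U))\iota(x)^{-1}\big).$$
Thus \eqref{eq:cusp} follows from \eqref{eq:vanish}.
\end{proof}
\end{paragr}

\subsection{Proof of the main results}

Let $\Phi$ be very cuspidal, and let $f$ be as in lemma \ref{lem:descent}. For every $t\in\AAA^\times$, the function $f_t$ is weakly cuspidal, and the integrands of $J_\oc^t(\Phi)$ and $J_\oc(f_t)$ are the same. Assertions 1, 3 and 4 of theorem \ref{thm:main} are therefore theorem \ref{thm:inf}, applied to $f_t$ and $f_{t_0}$, together with lemma \ref{lem:cv}. Assertion 2 follows from assertion 1, since $\uc_S(F)=\exp(\nc(F))$ and there are finitely many orbits.

To obtain corollary \ref{cor:main}, sum assertion 4 over the orbits, with $t_0=1$. Only the zero orbit has dimension $0$, and it contributes $\vol([H]^1)\,\Phi_S(1)$.\hfill$\square$

\begin{thebibliography}{Ch18b}

\bibitem[Ar]{Ar} J.~Arthur, An introduction to the trace formula, in \emph{Harmonic analysis, the trace formula, and Shimura varieties}, Clay Math. Proc. 4, Amer. Math. Soc., 2005, 1--263.

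\bibitem[Ch17]{Ch17} P.-H.~Chaudouard, Sur la contribution unipotente dans la formule des traces d'Arthur pour les groupes généraux linéaires, \emph{Israel J. Math.} 218 (2017), 175--271.

\bibitem[Ch18a]{Ch18a} P.-H.~Chaudouard, Sur certaines contributions unipotentes dans la formule des traces d'Arthur, \emph{Amer. J. Math.} 140 (2018), 699--752.

\bibitem[Ch18b]{Ch18b} P.-H.~Chaudouard, Sur une variante des troncatures d'Arthur, in \emph{Geometric aspects of the trace formula}, Simons Symposia, Springer, 2018; arXiv:1612.04411.

\bibitem[Ch20]{Ch20} P.-H.~Chaudouard, On the fine expansion of the unipotent contribution of the Guo-Jacquet trace formula, \emph{Pacific J. Math.} 305 (2020), 539--561. Section numbers refer to arXiv:1908.00961.

\bibitem[CL]{CL} P.-H.~Chaudouard and H.~Li, Une formule des traces pour les espaces symétriques. Le cas de Guo-Jacquet, arXiv:2602.06617.

\bibitem[FL]{FL} T.~Finis and E.~Lapid, On the continuity of the geometric side of the trace formula, \emph{Acta Math. Vietnam.} 41 (2016), 425--455.

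\bibitem[GJ]{GJ} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[Guo]{Guo} J.~Guo, On a generalization of a result of Waldspurger, \emph{Canad. J. Math.} 48 (1996), 105--142.

\bibitem[Li]{Li} H.~Li, An infinitesimal variant of Guo-Jacquet trace formula II, arXiv:2001.07083.

\bibitem[Sch]{Sch} O.~Schiffmann, Indecomposable vector bundles and stable Higgs bundles over smooth projective curves, \emph{Ann. of Math.} 183 (2016), 297--362.

\bibitem[Sz]{Sz} J.~T.~Schwartz, Fast probabilistic algorithms for verification of polynomial identities, \emph{J. ACM} 27 (1980), 701--717.

\end{thebibliography}

\end{document}
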